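\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heun operators and an elliptic free convolution]{Real rooted convolutions, Heun operators, and an elliptic free convolution}
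\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite free probability rests on a short list of bilinear operations on polynomials which keep the roots real: the additive, multiplicative, and rectangular convolutions. Campbell asked which other operators generate such convolutions, and whether they lead to other probability theories. We consider all associative bilinear products with a unit, on polynomials of degree $d\geq 3$, which preserve the property of having all roots in a given interval. For monic polynomials on the real line, the finite free additive convolution is the only one up to translation. Hence there is no finite Boolean or monotone convolution of this kind. On a proper interval, apart from one boundary case, every such product is generated by a differential operator of order at most two, taken from a four parameter family of Heun operators.

A generic Heun operator is attached to an elliptic curve, and we show that this case occurs. We construct an explicit two parameter family of \emph{elliptic finite free convolutions}, which degenerates to the three convolutions above, and we determine exactly when it preserves roots in $[0,1]$. In the large degree limit we obtain a continuum of pairwise non-isomorphic, commutative and associative convolutions of probability measures. They have a model in terms of free Haar unitaries, and on point masses they follow the addition law of the elliptic curve.
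\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The finite free additive and multiplicative convolutions of Marcus, Spielman, and Srivastava \cite{MSS} are bilinear and associative, they preserve real (respectively non-negative) roots, and they converge to Voiculescu's free convolutions as the degree grows. The rectangular convolution of Gribinski and Marcus \cite{GM} has the same features, and it converges to the convolution of Benaych-Georges \cite{BG}. We ask whether this list is complete. On the real line it is, and on an interval it is not. Specifically:
\begin{enumerate}
\item In Theorem \ref{thm:class}, we show that associativity and the preservation of roots force a product to come from a differential operator of order at most two. Commutativity is not assumed. This leaves a family of products with four parameters in every degree.
\item In Theorem \ref{thm:elliptic}, we construct members of this family attached to elliptic curves, and find the exact range of parameters in which they preserve roots.
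\item In Theorem \ref{thm:free}, we pass to the large degree limit and obtain new associative convolutions of probability measures, one for each elliptic modulus.
\end{enumerate}
We do not determine the full subset of the four parameter family on which roots are preserved. See Section \ref{sec:open}.

The rest of the introduction describes the question, fixes notation, and lists the results we quote. Section \ref{sec:main} states the main results. Section \ref{sec:further} compares them with earlier work and records what is left open. The proofs are in Section \ref{sec:proofs}.

\subsection{Convolutions generated by an operator}
Campbell \cite{Campbell} developed the additive and rectangular theories side by side, using the fact that both convolutions have the form
\begin{equation}\label{eq:generated}
\big(P(L)e\big)*\big(Q(L)e\big)=P(L)Q(L)e ,
\end{equation}
where $P$ and $Q$ are polynomials and $e=x^d$. The additive convolution has $L=D=\frac{d}{dx}$, and the rectangular convolution has
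\[
L=M_n:=xD^2+(n+1)D .
\]
In \cite[Section 3.5]{Campbell} he asked what happens for a general operator $L$. He asked in particular whether some $L$ gives a finite version of Boolean or monotone convolution, and how the answer relates to the theory of root preserving operators of Borcea and Br\"and\'en \cite{BB}. We study a broader question, in which no operator is given in advance.

\begin{question}\label{ques}
Which associative bilinear products on polynomials of degree $d$ preserve the property of having all roots in an interval? Which operations on probability measures do they produce as $d\to\infty$?
\end{question}

\subsection{Notation}
We write $(y)_k=y(y-1)\cdots(y-k+1)$ and $\binom yk=(y)_k/k!$. The elementary symmetric polynomials are $\mathsf e_k$. For a polynomial $p$ of degree $d$, the empirical root measure $\mu_p$ gives mass $1/d$ to each root.

Let $V_d$ be the space of real polynomials of degree at most $d$, and let $\Rh=\R\cup\{\infty\}$. An element of $V_d$ of degree $d-k$ is considered to have $k$ roots at $\infty$. A \emph{M\"obius substitution} is a map
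\[
p(x)\mapsto c\,(\gamma x+\delta)^d\,p\Big(\frac{\alpha x+\beta}{\gamma x+\delta}\Big)
\]
with real coefficients, $c\neq0$, and $\alpha\delta\neq\beta\gamma$.

Throughout, $I$ is either $\Rh$ or an \emph{arc}, meaning a closed connected subset of $\Rh$ with two distinct endpoints. Every arc is a M\"obius image of $[0,\infty]$. We let $\cP_d(I)$ consist of $0$ and the elements of $V_d$ with all $d$ roots in $I$. This set is closed and has non-empty interior in $V_d$.

\subsection{Definitions in finite free probability}
\begin{definition}\label{def:conv}
A \emph{convolution of degree $d$ on $I$} is an associative bilinear product $*$ on $V_d$, with a two-sided unit $e\in\cP_d(I)$, such that $p*q\in\cP_d(I)$ for all $p,q\in\cP_d(I)$. Two convolutions are \emph{equivalent} if a M\"obius substitution carries one product and its interval to the other.
\end{definition}

A product with unit $e$ is \emph{generated by} a linear operator $L$ if $e,Le,\dots,L^de$ is a basis of $V_d$ and \eqref{eq:generated} holds. Such a product is commutative and associative. The standard examples are the following.
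\begin{itemize}
\item The additive convolution $\boxplus_d$ is generated by $D$ with unit $x^d$. It is a convolution on $\Rh$ and on $[0,\infty]$ by a theorem of Walsh, see \cite{MSS}.
\item The multiplicative convolution $\boxtimes_d$ is generated by $xD$ with unit $(x-1)^d$. It is a convolution on $[0,\infty]$ by a theorem of Szeg\H{o}, see \cite{MSS}.
\item The \emph{circular} convolution is generated by $(1+x^2)D-dx$ with unit $x^d$. The Cayley transform turns it into $\boxtimes_d$ acting on polynomials with roots on the unit circle. It is a convolution on $\Rh$ by Szeg\H{o}'s composition theorem, see \cite[Chapter 3]{RS}.
\item The rectangular convolution $\boxplus_d^n$ is generated by $M_n$ with unit $x^d$, for $n>-1$. It is a convolution on $[0,\infty]$ for integer $n$ by \cite{GM}. For non-integer $n$ see the recent preprint \cite{Rect}, which we do not use.
\end{itemize}

\subsection{Brief background on roots and Haar unitaries}\label{sec:background}
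We call a polynomial in several variables \emph{stable} if it does not vanish when all variables have positive real part. We quote four results.
\begin{enumerate}
\item[(A)] (Grace--Walsh--Szeg\H{o}, see \cite[Chapter 3]{RS}.) Let $f(u_1,\dots,u_d)$ be symmetric and of degree at most one in each variable. If $f(u,\dots,u)\neq0$ for $\Re u>0$, then $f$ is stable.
\item[(B)] (Rellich, see \cite{AKLM}.) Suppose a monic polynomial has coefficients which are real analytic in a parameter on an open interval, and has only real roots there. Then its roots can be labelled by real analytic functions on that interval.
\item[(C)] (Voiculescu, see \cite[Chapter 4]{MS}.) Independent Haar unitary matrices are asymptotically $*$-free, in expectation, from each other and from any bounded family of deterministic matrices with a limiting joint distribution.
\item[(D)] (The logarithmic Sobolev inequality of \cite{MM} and Herbst's argument.) There is an absolute constant $C$ such that $\log\E e^{f}\leq\E f+C\ell^2/d$ whenever $f$ is a real function of two independent Haar unitary $d\times d$ matrices which is $\ell$-Lipschitz in the Hilbert--Schmidt norm.
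\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{The structure of convolutions}
By a \emph{Heun operator} on $V_d$ we mean an operator of the form
\begin{equation}\label{eq:Heun}
Lx^k=c_kx^{k-1}+b_kx^k+a_kx^{k+1},\qquad 0\leq k\leq d,
\end{equation}
where $a_k,b_k,c_k$ are polynomials in $k$ of degree at most two and $c_0=a_d=0$. This is a differential operator of order at most two. The coefficient of $D^2$ is $R(x)=x(r_0+r_1x+r_2x^2)$, where $r_0,r_1,r_2$ are the coefficients of $k^2$ in $c_k,b_k,a_k$. For generic $L$ the curve $y^2=R(x)$ is elliptic.

\begin{theorem}\label{thm:class}
Let $d\geq3$ and let $*$ be a convolution of degree $d$ on $I$.
\begin{enumerate}
\item If $I=\Rh$, then $*$ is equivalent to $\boxplus_d$ or to the circular convolution.
\item If $I$ is an arc, then $*$ is equivalent either to $\boxtimes_d$ on $[0,\infty]$, or to a convolution on $[0,\infty]$ with unit $x^d$ for which $Lq:=x^{d-1}*q$ is a Heun operator. In the second case $R\geq0$ on $[0,\infty)$, $c_1\geq0$, and $c_k>0$ for $2\leq k\leq d$. If $c_1>0$, then the convolution is generated by $L$. If $c_1=0$, then \eqref{eq:generated} still determines the product on the polynomials which vanish at $0$.
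\end{enumerate}
\end{theorem}

In the second case $c_d=1$ and $b_d=0$, and we may still dilate $x$. This leaves four parameters, whatever the degree. On the real line the answer is rigid.

\begin{corollary}\label{cor:line}
Let $d\geq3$, and let $\mathcal M$ be the set of monic real rooted polynomials of degree $d$. Suppose that an associative bilinear product $*$ on $V_d$ maps $\mathcal M\times\mathcal M$ to $\mathcal M$ and has a unit in $\mathcal M$. Then there is $y\in\R$ such that $(p*q)(x)=(p\boxplus_dq)(x+y)$ for all $p,q$.
\end{corollary}

Since $\boxplus_d$ converges to free additive convolution \cite{AP}, no sequence of such products converges to Boolean, monotone, or classical convolution. Next, the two operators used in \cite{Campbell} are essentially the only degree lowering operators that could have been used.

\begin{corollary}\label{cor:lowering}
Let $d\geq3$. Let $\mathcal L$ be a linear operator on $V_d$ which annihilates constants and lowers every positive degree by exactly one. Let $*$ be the product generated by $\mathcal L$ with unit $x^d$.
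\begin{enumerate}
\item If $*$ preserves real rootedness of monic polynomials of degree $d$, then it is $\boxplus_d$.
\item If $*$ preserves non-negativity of the roots of such polynomials, then it is $\boxplus_d$, or $\boxplus_d^n$ for some real $n>-1$.
\end{enumerate}
\end{corollary}

\subsection{The elliptic finite free convolution}
For the convolutions listed in the introduction the curve $y^2=R(x)$ is degenerate. We now give examples where it is smooth. It is convenient to work on $I=[0,1]$. For $p\in V_d$ define numbers $p_{ij}$, linear in $p$, by
\begin{equation}\label{eq:pij}
(v-u)^d\,p\Big(\frac{w+v}{v-u}\Big)=\sum_{i+j\leq d}p_{ij}\,u^iv^jw^{d-i-j}.
\end{equation}
If $p=\prod_k(x-a_k)$, the left side is $\prod_k\big(w+a_ku+(1-a_k)v\big)$.

\begin{definition}
For real $m<1$ and $n>-1$, the \emph{elliptic product} of $p,q\in V_d$ is
\begin{equation}\label{eq:elliptic}
(p\circledast q)(x)=\sum_{i+j\leq d}\frac{p_{ij}\,q_{ij}}{\binom{d+n}{i}\binom{d}{j}}\,(1-mx)^i(x-1)^{d-i-j}.
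\end{equation}
\end{definition}

\begin{theorem}\label{thm:elliptic}
Let $d\geq1$, $m<1$, and $n>-1$.
\begin{enumerate}
\item The product $\circledast$ is commutative and associative, with unit $x^d$. It is generated by
\begin{equation}\label{eq:L}
Lq=(d+n)\big((1-x)q'+dq\big)+(1-mx)\big((1-x)(xq'-dq)\big)',
\end{equation}
in which the coefficient of $D^2$ is $x(1-x)(1-mx)$.
\item It is a convolution on $[0,1]$ if and only if $n$ is an integer or $n>d-1$. In that case the product of two non-zero elements of $\cP_d([0,1])$ is non-zero.
\end{enumerate}
\end{theorem}

The product of two monic polynomials need not be monic. This plays no role, as we only use the roots.

\begin{remark}\label{rem:degenerations}
The three convolutions from the start of the introduction are degenerations of $\circledast$.
\begin{enumerate}
\item Under the change of variables $x\mapsto\eps x$, the operator $\eps L$ tends to $M_n$ as $\eps\to0$. So $\boxplus_d^n$ describes $\circledast$ near the unit. Letting $n\to\infty$ afterwards gives $\boxplus_d$.
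\item As $n\to\infty$ only the terms with $i=0$ survive in \eqref{eq:elliptic}. They give $\boxtimes_d$ in the variable $1-x$.
\item For $m=0$, $L$ differs by a constant from the Jacobi operator $x(1-x)D^2+\big(n+1-(n+2)x\big)D$, which does not depend on $d$. This operator generates a convolution on $[0,1]$ in every degree exactly when $n$ is an integer.
\end{enumerate}
\end{remark}

\subsection{The elliptic free convolution}
For the large degree limit we take $n=0$. Let $\mu,\nu$ be probability measures on $[0,1]$. Let $\mathbf a,\mathbf b,\mathbf u,\mathbf v$ be $*$-free elements of a tracial $W^*$-probability space with trace $\tau$. Here $\mathbf a,\mathbf b$ are self-adjoint with laws $\mu,\nu$, and $\mathbf u,\mathbf v$ are Haar unitaries. For $mx<1$ put
\[
\mathbf X_x=(1-\mathbf a)^{1/2}\,\mathbf u\,(1-\mathbf b)^{1/2}+\sqrt{1-mx}\;\mathbf a^{1/2}\,\mathbf v\,\mathbf b^{1/2}.
\]
We write $\sn,\cn,\dn$ for the Jacobi elliptic functions with parameter $m$, and $K=K(m)$ for their quarter period.

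\begin{theorem}\label{thm:free}
Let $0\leq m<1$.
\begin{enumerate}
\item There is a unique probability measure $\mu\circledast_m\nu$ on $[0,1]$ such that
\begin{equation}\label{eq:potential}
\int\log(x-y)\,d(\mu\circledast_m\nu)(y)-\tau\big(\log(x-1+\mathbf X_x\mathbf X_x^*)\big)
\end{equation}
is constant on $\{x>1:mx<1\}$.
\item Let $p_d,q_d$ have degree $d$ and roots in $[0,1]$, with $\mu_{p_d}\to\mu$ and $\mu_{q_d}\to\nu$ weakly. Then, with $n=0$ in \eqref{eq:elliptic}, $\mu_{p_d\circledast q_d}\to\mu\circledast_m\nu$ weakly.
\item The operation $\circledast_m$ is commutative, associative, and jointly weakly continuous, with unit $\delta_0$.
\item For $u,v\in(0,K)$, the support of $\delta_{\sn^2u}\circledast_m\delta_{\sn^2v}$ is the interval $[\sn^2(u-v),\sn^2(u+v)]$.
\item If $m\neq m'$, then no homeomorphism of $[0,1]$ carries $\circledast_m$ to $\circledast_{m'}$.
\end{enumerate}
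\end{theorem}

For $m=0$ the operator $\mathbf X_x$ does not depend on $x$, and $\mu\circledast_0\nu$ is the law of $1-\mathbf X\mathbf X^*$. Here $\mathbf X$ is a corner of a product of unitary $2\times2$ block matrices, which explains associativity. For $m\neq0$ we know of no such explanation, and associativity is inherited from the polynomials.

\section{Novelties, connections, and further directions}\label{sec:further}

\subsection{Novelties}
Earlier work in finite free probability starts from a given convolution and studies it. This includes the work of Campbell and Jalowy \cite{CJ}, which continues \cite{Campbell}. The results of \cite{BB} characterize single linear operators which preserve roots, and these form a very large class. Theorem \ref{thm:class} shows that asking for a whole algebra of such operators leaves a family whose dimension does not grow with $d$. To our knowledge this theorem and the convolutions with $m\neq0$ are new. The $q$-analogues of $\boxplus_d$ studied in \cite{MMP} are not counterexamples, since they do not preserve real rootedness in general.

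\subsection{Related classifications and the origin of the methods}
Muraki \cite{Muraki} classified the natural products of non-commutative probability spaces. Closer to Theorem \ref{thm:class} is the result of Connett and Schwartz \cite{CS}, that hypergroups on an interval with polynomial characters come from Jacobi polynomials. As in that setting, we find the generator by differentiating at the unit. Semigroups of stability preserving operators were studied by Purbhoo \cite{Purbhoo}, and differential operators which preserve $V_d$ are the quasi-exactly solvable operators of Turbiner \cite{Turbiner}.

The addition law in Theorem \ref{thm:free}(4) is one of Buchstaber's two-valued groups \cite{Buchstaber}. Product formulas for Lam\'e functions are classical, see \cite{Volkmer}, and general multiplication kernels are studied by Kontsevich and Odesskii \cite{KO}. Our proof of associativity is a form of separation of variables in sphero-conal coordinates. What we add is that the resulting product preserves roots, and that it has a free limit.

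For $m=0$ and integer $n$, the matrix model in Lemma \ref{lem:model} is the one behind the Grassmannian hypergroups of \cite{RR}. The computation with minors follows \cite{MSS}. The contraction in Lemma \ref{lem:stable} is a standard device from the theory of the Lee--Yang theorem, see \cite{LS}.

\subsection{What remains open}\label{sec:open}
On an arc, Theorem \ref{thm:class} gives necessary conditions, and they are not sufficient. For example, $x^{d-1}*x^k$ must lie in $\cP_d([0,\infty])$, which forces $b_k^2\geq4a_kc_k$ in \eqref{eq:Heun}. Theorem \ref{thm:elliptic} settles a two dimensional slice of the four dimensional family, and shows that the admissible set can have both discrete and continuous parts. We do not know the whole set, nor have we described the boundary case $c_1=0$ completely. It would also be interesting to find a transform which linearizes $\circledast_m$, and with it a L\'evy--Khintchine formula in the spirit of \cite{Campbell,CJ}.

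\section{Proofs}\label{sec:proofs}

\subsection{Semigroups which preserve roots}
In this subsection and the next, $d\geq3$. Call an operator $T$ on $V_d$ a \emph{generator} if $e^{-tT}$ preserves $\cP_d(I)$ for all $t\geq0$. Let
\[
\mathfrak g=\operatorname{span}\{1,\ D,\ xD,\ x^2D-dx\}
\]
be the Lie algebra of the group of M\"obius substitutions. For $J\in\mathfrak g$, the coefficient $X_J$ of $D$ is a vector field on $\Rh$, and $e^{-tJ}$ moves the roots along its flow. We use two elementary facts.
\begin{enumerate}
\item[(i)] If $J\in\mathfrak g$ is not a scalar and $J'\in\mathfrak g$ commutes with $J$, then $J'\in\operatorname{span}\{1,J\}$. Indeed, commuting elements of $\mathfrak{sl}_2$ are proportional.
\item[(ii)] Let $p$ have a root of multiplicity $j\geq1$ at $y\in\Rh$. Then $Jp$ vanishes at $y$ to order exactly $j-1$ if $X_J(y)\neq0$, and to order at least $j$ otherwise.
\end{enumerate}

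\begin{lemma}\label{lem:wedge}
Let $T$ be a generator.
\begin{enumerate}
\item $T=Q_2D^2+Q_1D+Q_0$ for some polynomials $Q_j$, and $Q_2\geq0$ on $I\cap\R$.
\item If $-T$ is also a generator, then $T\in\mathfrak g$.
\item If $I=[0,\infty]$, then $T$ is a Heun operator with $a_k,c_k\geq0$ for $0\leq k\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\cP_d(I)$ have a root of exact multiplicity $j\geq1$ at a finite point $y$. For small $t$ we have $e^{-tT}p=g_th_t$, where
\[
g_t(x)=\prod_{i=1}^j\big(x-y-\eps_i(t)\big)
\]
collects the roots near $y$. The coefficients of $g_t$ and $h_t$ are analytic in $t$, by the contour integral formula for the power sums of these roots. Hence $\mathsf e_r(\eps(t))=\eta_rt+O(t^2)$ for $1\leq r\leq j$, and differentiating at $t=0$ gives
\begin{equation}\label{eq:local}
-Tp\equiv h_0(x)\sum_{r=1}^j(-1)^r\eta_r(x-y)^{j-r}\pmod{(x-y)^j}.
\end{equation}
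For $t\geq0$ the $\eps_i$ are real, so
\begin{equation}\label{eq:squares}
0\leq\sum_i\eps_i^2=\mathsf e_1^2-2\mathsf e_2=-2\eta_2t+O(t^2).
\end{equation}
Thus $\eta_2\leq0$ and $\eps_i=O(t^{1/2})$. It follows that $\eta_r=0$ for $r\geq3$.

Every operator on $V_d$ can be written as $\sum_{j=0}^dQ_jD^j$ with polynomial coefficients, and then $T[(x-y)^j]$ takes the value $j!\,Q_j(y)$ at $y$. Let $y$ be a finite interior point of $I$ and let $j\geq3$. By \eqref{eq:local}, $Tp(y)=0$ whenever $p=(x-y)^jh$ with $h\in\cP_{d-j}(I)$ and $h(y)\neq0$. These $h$ span $V_{d-j}$, so $Q_j(y)=0$. As $y$ ranges over an interval, $Q_j=0$. For $j=2$, evaluating \eqref{eq:local} at $y$ gives $2Q_2(y)=-\eta_2\geq0$. This proves (1).

If $-T$ is also a generator, then $Q_2=0$ by (1). Suppose $T\neq0$, and let $r=\max(\deg Q_1-1,\deg Q_0)$. The coefficient of $x^{k+r}$ in $Tx^k$ is an affine function of $k$ which is not identically zero. It vanishes for $d-r<k\leq d$, so $r\leq1$. If $r=1$, it is a multiple of $k-d$. Hence $T\in\mathfrak g$, which is (2).

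For (3), take $p=x^k$ and $y=0$. Now all $\eps_i\geq0$, so $\eps_i\leq\mathsf e_1=O(t)$. Therefore $\eta_1\geq0$ and $\eta_r=0$ for $r\geq2$. By \eqref{eq:local}, $Tx^k=\eta_1x^{k-1}+O(x^k)$. The substitution $p\mapsto x^dp(1/x)$ preserves $\cP_d([0,\infty])$. Applying the same argument after this substitution shows that $Tx^k$ has degree at most $k+1$, with a non-negative coefficient of $x^{k+1}$. So $T$ has the form \eqref{eq:Heun} with $a_k,c_k\geq0$. By (1), its coefficients are polynomials in $k$ of degree at most two.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:class} and Corollaries \ref{cor:line} and \ref{cor:lowering}}

\begin{proof}[Proof of Theorem \ref{thm:class}]
For $v\in V_d$ put $\lambda_vq=v*q$ and $\rho_vq=q*v$. Then $\lambda_ve=\rho_ve=v$. By associativity every $\lambda_v$ commutes with every $\rho_w$, and
\begin{equation}\label{eq:powers}
\big(P(\lambda_v)e\big)*q=P(\lambda_v)q
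\end{equation}
for all polynomials $P$. So if $e$ is a cyclic vector for $\lambda_v$, then $*$ is generated by $\lambda_v$.

Let $y$ be a root of $e$, and let $\ell_y\in V_1$ be a non-zero element with root $y$. Choose $\ell\in V_1$ not vanishing at $y$, with its sign such that the root of $\ell_y-t\ell$ lies in $I$ for small $t\geq0$. Put $v_y=e\ell/\ell_y$. Compared with $e$, this polynomial vanishes to order one less at $y$, and to at least the same order at every other point.

For small $t\geq0$ we have $e-tv_y\in\cP_d(I)$, so $1-t\lambda_{v_y}$ preserves $\cP_d(I)$. Since $\cP_d(I)$ is closed, so does
\[
e^{-t\lambda_{v_y}}=\lim_{N\to\infty}\big(1-t\lambda_{v_y}/N\big)^N
\]
for every $t\geq0$. Thus $\lambda_{v_y}$ is a generator, and likewise $\rho_{v_y}$. If $y$ is interior to $I$, their negatives are generators too, and then both lie in $\mathfrak g$ by Lemma \ref{lem:wedge}.

\emph{Case 1: $e$ has a root $y$ in the interior of $I$.}
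The operator $J=\lambda_{v_y}\in\mathfrak g$ satisfies $Je=v_y$. So it is not a scalar, and $X_J(y)\neq0$ by (ii). By (i), $\rho_{v_y}=\alpha J+\beta$ for some scalars. Applying this to $e$ gives $\rho_{v_y}=J$. Hence $J$ commutes with every $\lambda_w$. If $I$ is an arc, we may assume $I=[0,\infty]$. The flow of $X_J$ preserves $I$ in both time directions, so in that case $J=\gamma xD+\gamma'$ with $\gamma\neq0$.

Suppose $e$ has a second root $y'\neq y$. If $y'$ is interior, then (i) gives $\lambda_{v_{y'}}\in\operatorname{span}\{1,J\}$. So $v_{y'}\in\operatorname{span}\{e,v_y\}$, which contradicts the orders of vanishing at $y'$. If $y'$ is an endpoint, then $\lambda_{v_{y'}}$ commutes with $xD$, so it is diagonal in the monomial basis. It therefore cannot lower the order of vanishing of $e$ at $0$ or at $\infty$, again a contradiction.

So $y$ is a root of $e$ of multiplicity $d$. By (ii), $J^ke$ vanishes at $y$ to order exactly $d-k$ for $0\leq k\leq d$. Thus $e$ is cyclic and $*$ is generated by $J$.

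If $I$ is an arc, we dilate so that $y=1$ and obtain $\boxtimes_d$. If $I=\Rh$, there are three possibilities up to equivalence.
\begin{itemize}
\item If $X_J$ has a double zero, we may take $X_J$ constant and $y=0$. This gives $\boxplus_d$.
\item If $X_J$ has no zero in $\Rh$, we may take $X_J$ proportional to $1+x^2$ and $y=0$. This gives the circular convolution.
\item If $X_J$ has two distinct zeros, we may take $X_J$ proportional to $x$ and $y=1$. This gives $\boxtimes_d$, which is not a convolution on $\Rh$. Indeed, for $p=x^d-x^{d-2}$ we have $p\boxtimes_dp=x^d+\binom d2^{-1}x^{d-2}$.
\end{itemize}

\emph{Case 2: all roots of $e$ are endpoints of $I$.}
We may assume $I=[0,\infty]$ and $e=x^i$. Suppose first that $0<i<d$. Then $S=\lambda_{x^{i-1}}$ and $S'=\rho_{x^{i+1}}$ are commuting generators. By Lemma \ref{lem:wedge} they are Heun operators, with coefficients $a_k,b_k,c_k$ and $a_k',b_k',c_k'$. Their values at $e$ give
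\[
c_i=1,\quad a_i=0,\qquad c_i'=0,\quad a_i'=1 .
\]
Put $\omega_k=c_{k+1}a_k'-c'_{k+1}a_k$ for $0\leq k<d$, and $\omega_{-1}=0$. For $k<d$, the coefficient of $x^k$ in $(SS'-S'S)x^k$ is $\omega_k-\omega_{k-1}$. So all $\omega_k$ vanish. Taking $k=i$ and $k=i-1$ gives $c_{i+1}=0$ and $a'_{i-1}=0$.

Now $c_k/k$ is an affine function of $k$ which is non-negative for $1\leq k\leq d$. It is positive at $i$ and zero at $i+1$, so $i+1=d$. In the same way, the affine function $a_k'/(d-k)$ shows that $i-1=0$. Hence $d=2$, which is excluded.

So $i\in\{0,d\}$, and after the substitution $x\mapsto1/x$ if necessary, $e=x^d$. The operator $L=\lambda_{x^{d-1}}$ is a generator, so it is a Heun operator with $R\geq0$ on $[0,\infty)$. The affine function $c_k/k$ is non-negative at $k=1$ and positive at $k=d$. Hence $c_k>0$ for $2\leq k\leq d$. If $c_1>0$, then $e$ is cyclic for $L$. If $c_1=0$, the polynomials $L^ke$ span $xV_{d-1}$. In both cases \eqref{eq:powers} completes the proof.
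\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
The multiples of elements of $\mathcal M$ are dense in $\cP_d(\Rh)$, so $*$ is a convolution on $\Rh$. By Case 1 above, $e=(x-y)^d$ and $*$ is generated by some $J\in\mathfrak g$ which is a multiplication operator of $*$.

Since $\mathcal M$ spans $V_d$, the coefficient of $x^d$ is multiplicative for $*$. So $J$ preserves $V_{d-1}$, which by (ii) means $X_J(\infty)=0$. Two distinct zeros were excluded, so $X_J$ is constant. Thus $*$ is generated by $D$ with unit $(x-y)^d$, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lowering}]
The product of monic polynomials of degree $d$ is monic of degree $d$, so (1) follows from Corollary \ref{cor:line}.

In (2), taking closures shows that $*$ is a convolution on $[0,\infty]$ with unit $x^d$. By Case 2 above, $L=\lambda_{x^{d-1}}$ is a Heun operator with $R\geq0$. Also $L=P(\mathcal L)$, where $P(\mathcal L)x^d=x^{d-1}$. This forces $P(0)=0$ and $P'(0)\neq0$, so $L$ lowers every positive degree by exactly one. Hence $a_k=b_k=0$ and $c_1>0$. Therefore $L=r_0xD^2+c_1D$ with $r_0\geq0$, and $*$ is generated by $L$. This operator is a multiple of $D$ if $r_0=0$. Otherwise it is a multiple of $M_n$ with $n=c_1/r_0-1>-1$.
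\end{proof}

\subsection{Proof of Theorem \ref{thm:elliptic}(1)}
Write $M=d+n$. Commutativity is clear from \eqref{eq:elliptic}. For $p=x^d$ we have $p_{0j}=\binom dj$, and $p_{ij}=0$ for $i>0$. Setting $(u,v,w)=(0,1,x-1)$ in \eqref{eq:pij} then gives $x^d\circledast q=q$.

The polynomials $(x-a)^d$ span $V_d$, so the product is determined by
\begin{equation}\label{eq:G}
G(a,b,x):=(x-a)^d\circledast(x-b)^d=d!^2\sum_{i+j+l=d}\frac{W_1^i\,W_2^j\,W_3^l}{i!\,(M)_i\;j!\,(d)_j\;l!^2},
\end{equation}
where
\[
W_1=ab(1-mx),\qquad W_2=(1-a)(1-b),\qquad W_3=x-1 .
\]
Let $G_-$ denote the right side of \eqref{eq:G} with the sum taken over $i+j+l=d-1$ instead. Consider the following operator in the variable $a$:
\begin{align*}
H_a={}&a(1-a)(1-ma)\,\partial_a^2\\
&+\big[-M(1-a)(1-ma)+da(1-ma)-(n+1)ma(1-a)\big]\partial_a+md^2a .
\end{align*}
For $\psi=a^i(1-a)^j$ and $l=d-i-j$ we have
\begin{equation}\label{eq:partial}
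\frac{H_a\psi}{\psi}=\frac{i(i-1-M)}{a}+(1-m)\frac{j(j-1-d)}{1-a}+ml^2a+C_{ij},
\end{equation}
where $C_{ij}$ does not depend on $a$. Indeed, the left side is rational, with at most simple poles at $0$ and $1$, and the residues can be read off directly. At infinity it equals
\[
m\big[(i+j)(i+j-1)+(1-2d)(i+j)+d^2\big]a+O(1)=ml^2a+O(1).
\]
Taking $l=0$ in \eqref{eq:partial} shows that $H_a$ preserves polynomials of degree at most $d$. So there is a unique operator $L$ on $V_d$ such that $L[(x-a)^d]=H_a[(x-a)^d]$ for all $a$.

By \eqref{eq:partial}, the operator $H_a-H_b$ multiplies the $(i,j,l)$ term of \eqref{eq:G} by
\[
(a-b)\left[(1-mx)\frac{i(M-i+1)}{W_1}-(1-m)\frac{j(d-j+1)}{W_2}+m(x-1)\frac{l^2}{W_3}\right].
\]
Each of the three fractions lowers one index by one, and so turns the sum $G$ into $G_-$. Therefore
\[
(H_a-H_b)G=(a-b)\big[(1-mx)-(1-m)+m(x-1)\big]G_-=0 .
\]
This says that $(Lp)\circledast q=p\circledast(Lq)$ for all $p,q\in V_d$. Consequently
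\begin{equation}\label{eq:PL}
\big(P(L)x^d\big)\circledast q=x^d\circledast P(L)q=P(L)q
\end{equation}
for every polynomial $P$.

We now identify $L$. Setting $a=0$ in its definition gives $Lx^d=Md\,x^{d-1}$. By \eqref{eq:PL}, for $q=(x-b)^d$ we get
\[
Lq=Md\;x^{d-1}\circledast q=-M\,\partial_aG\big|_{a=0}.
\]
The terms of \eqref{eq:G} with $i=0$ sum to $(W_2+W_3)^d$. Those with $i=1$ sum to $\frac dMW_1\,\partial_{W_3}\big[W_3(W_2+W_3)^{d-1}\big]$. Hence
\[
Lq=Md(1-b)(x-b)^{d-1}+(1-mx)\big((1-x)\,db(x-b)^{d-1}\big)' .
\]
Since $d(1-b)(x-b)^{d-1}=(1-x)q'+dq$ and $db(x-b)^{d-1}=xq'-dq$, this is \eqref{eq:L}.

Finally, \eqref{eq:L} gives $Lx^k=k(k+n)x^{k-1}+O(x^k)$. As $n>-1$, the vector $x^d$ is cyclic for $L$. By \eqref{eq:PL} the product is generated by $L$, and so it is associative. \qed

\subsection{Proof of Theorem \ref{thm:elliptic}(2)}
We keep $M=d+n$. The condition on $n$ comes from the single polynomial
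\[
\Theta(w)=\sum_{i=0}^d(-1)^i\frac{\binom di^2}{\binom Mi}\,w^{d-i}.
\]

\begin{lemma}\label{lem:Theta}
For $n>-1$, all roots of $\Theta$ lie in $[0,1]$ if and only if $n$ is an integer or $n>d-1$.
\end{lemma}

\begin{proof}
Comparing coefficients shows that $\Theta$ is a non-zero multiple of
\[
{}_2F_1(-d,n+1;1;w)=\frac1{d!}(1-w)^{d-n}\frac{d^d}{dw^d}\big[w^d(1-w)^n\big].
\]
If $n$ is an integer, the roots lie in $[0,1]$ by Rolle's theorem. If $n>d-1$, this is an orthogonal polynomial for the weight $(1-w)^{n-d}$ on $[0,1]$, and the same conclusion holds.

Otherwise $n<d-1$ and $n$ is not an integer. By the Chu--Vandermonde identity, $\Theta(1)$ is a non-zero multiple of $(n)_d\neq0$. The hypergeometric equation at $w=1$ reads
\[
(d-1-n)\Theta'(1)+d(n+1)\Theta(1)=0 .
\]
So $\Theta'(1)/\Theta(1)<0$, which is impossible if all roots lie in $[0,1)$.
\end{proof}

By \eqref{eq:elliptic},
\[
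(x-1)^d\circledast(x-1)^d=(mx-1)^d\,\Theta\Big(\frac{1-x}{1-mx}\Big).
\]
The map $x\mapsto(1-x)/(1-mx)$ carries $[0,1]$ onto itself. So the condition on $n$ is necessary.

Assume now that the condition holds, and let $t_1,\dots,t_d\in[0,1]$ be the roots of $\Theta$. Thus
\begin{equation}\label{eq:et}
\mathsf e_i(t)=\binom di^2\Big/\binom Mi .
\end{equation}
Let $p=\prod_k(x-a_k)$ and $q=\prod_k(x-b_k)$ with $a_k,b_k\in[0,1]$. For $\sigma>0$ put
\[
F_\sigma(z)=\sum_{i+j\leq d}\frac{p_{ij}\,q_{ij}}{\binom Mi\binom dj}\,\sigma^iz^{d-i-j}.
\]
This polynomial is monic in $z$, and $(p\circledast q)(x)=F_{1-mx}(x-1)$.

\begin{lemma}\label{lem:stable}
All roots of $F_\sigma$ lie in $(-\infty,0]$.
\end{lemma}

\begin{proof}
Call a polynomial \emph{weakly stable} if it is stable or identically zero. By Hurwitz's theorem, this property survives setting a variable to $0$.

It also survives $\partial_u+\partial_{u'}$, for any two variables $u,u'$. Indeed, if $g$ is stable, then $(\partial_u+\partial_{u'})g/g$ has non-negative real part on the product of the half-planes. By the open mapping theorem it vanishes nowhere or everywhere.

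Next, let $f=\alpha+\beta u+\gamma u'+\delta uu'$ be weakly stable, where $\alpha,\beta,\gamma,\delta$ are polynomials in the remaining variables. Then its \emph{contraction} $\alpha+\delta$ is weakly stable. To see this, apply $\partial_u+\partial_{u'}$ to the weakly stable polynomial $u'f(u,1/u')$, and set $u=u'=0$.

The polynomial $\prod_k(w+a_ku+(1-a_k)v)$ is stable. Applying (A) in $u$ and then in $v$ shows that
\[
\widehat p(u_1,\dots,u_d;v_1,\dots,v_d;w)=\sum_{S,T}\frac{p_{|S|,|T|}}{\binom d{|S|}\binom d{|T|}}\,u^Sv^Tw^{d-|S|-|T|}
\]
is stable. Here $S,T\subset\{1,\dots,d\}$ satisfy $|S|+|T|\leq d$, and $u^S=\prod_{k\in S}u_k$. Define $\widehat q$ in the same way. Then
\[
\widehat p(\sigma t_1u_1,\dots,\sigma t_du_d;v_1,\dots,v_d;w)\;\widehat q(u_1',\dots,u_d';v_1',\dots,v_d';w')
\]
is weakly stable. Contract each pair $(u_k,u_k')$ and each pair $(v_k,v_k')$. By \eqref{eq:et} the result is
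\[
\sum_{i+j\leq d}\frac{p_{ij}\,q_{ij}\,\mathsf e_i(t)}{\binom di^2\binom dj}\,\sigma^i(ww')^{d-i-j}=F_\sigma(ww').
\]
This is not the zero polynomial, so it is stable. Every number outside $(-\infty,0]$ is of the form $ww'$ with $\Re w,\Re w'>0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:model}
Let $A=\diag(a_k)$ and $B=\diag(b_k)$. Let $U,U_1,U_2$ be independent Haar unitary $d\times d$ matrices, and let $V=U_1\diag(\sqrt{t_k})U_2$. Put
\[
X=(1-A)^{1/2}U(1-B)^{1/2}+\sqrt\sigma\,A^{1/2}VB^{1/2}.
\]
Then $F_\sigma(z)=\E\det(z+XX^*)$. Moreover, $F_1$ has no root in $(-\infty,-1)$.
\end{lemma}

\begin{proof}
The coefficient of $z^{d-k}$ in $\det(z+XX^*)$ is the sum of the squared moduli of the $k\times k$ minors of $X$. Expand such a minor of the sum defining $X$. It is a signed sum of the terms
\[
\sigma^{|S|/2}\big(a^Sb^{S'}(1-a)^T(1-b)^{T'}\big)^{1/2}\det V_{S,S'}\,\det U_{T,T'},
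\]
where $S\sqcup T$ is its set of rows, $S'\sqcup T'$ is its set of columns, and $|S|=|S'|$.

The matrix $V$ is independent of $U$, and its law is invariant under left and right multiplication by diagonal unitaries. So distinct terms are uncorrelated. For $|S|=i$ and $|T|=j$, the Cauchy--Binet formula and invariance under permutations give
\[
\E|\det U_{T,T'}|^2=\binom dj^{-1},\qquad \E|\det V_{S,S'}|^2=\mathsf e_i(t)\binom di^{-2}=\binom Mi^{-1}.
\]
Finally, $p_{ij}$ is the sum of $a^S(1-a)^T$ over disjoint sets with $|S|=i$ and $|T|=j$. The same holds for $q_{ij}$. Summing over all minors gives the first claim.

For $\sigma=1$ we have
\[
X=\begin{pmatrix}(1-A)^{1/2}&A^{1/2}\end{pmatrix}\begin{pmatrix}U&0\\0&V\end{pmatrix}\begin{pmatrix}(1-B)^{1/2}\\B^{1/2}\end{pmatrix},
\]
a product of contractions. So $(-1)^d\det(z+XX^*)>0$ for $z<-1$, and the second claim follows.
\end{proof}

We can now finish the proof. Since $m<1$, we have $1-mx>0$ on an open interval containing $[0,1]$. By Lemma \ref{lem:stable} and (B), there are real analytic functions $\zeta_1,\dots,\zeta_d\geq0$ on that interval such that $F_{1-mx}(z)=\prod_j(z+\zeta_j(x))$. Therefore
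\[
(p\circledast q)(x)=\prod_{j=1}^d\big(x-1+\zeta_j(x)\big).
\]
The right side is positive for $x$ slightly larger than $1$, so $p\circledast q\neq0$. Each factor is non-negative at $x=1$. By Lemma \ref{lem:model} we have $\zeta_j(0)\leq1$, so each factor is non-positive at $x=0$. Thus each of the $d$ analytic factors has a zero in $[0,1]$. So $p\circledast q$ has at least $d$ zeros in $[0,1]$, counted with multiplicity. As its degree is at most $d$, these are all of its roots. \qed

\subsection{Proof of Theorem \ref{thm:free}}
Here $n=0$. So $\Theta=(w-1)^d$, and in Lemma \ref{lem:model} the matrix $V$ is a Haar unitary independent of $U$.

\emph{Parts (1) and (2).}
Take monic $p_d,q_d$ as in (2); such sequences exist for all $\mu,\nu$. Let $r_d=p_d\circledast q_d$. Fix $x>1$ with $mx<1$, and put $\sigma=1-mx\in(0,1]$. By Lemma \ref{lem:model},
\[
r_d(x)=\E e^{f},\qquad f=\log\det(x-1+XX^*).
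\]
The gradient of $f$ with respect to $X$ is $2(x-1+XX^*)^{-1}X$. Its Hilbert--Schmidt norm is at most $\sqrt{d/(x-1)}$. So $f$ is $O(\sqrt d)$-Lipschitz in $(U,V)$. Jensen's inequality and (D) give
\[
\log r_d(x)=\E f+O(1).
\]

Let $W$ be a further independent Haar unitary. The pair $(UW,VW)$ has the same law as $(U,V)$, so replacing $B$ by $WBW^*$ does not change the law of $XX^*$. By (C), the tuple $(A,WBW^*,U,V)$ converges in $*$-distribution to $(\mathbf a,\mathbf b,\mathbf u,\mathbf v)$. The spectrum of $x-1+XX^*$ lies in a fixed compact subset of $(0,\infty)$. Approximating the square roots and the logarithm by polynomials, we obtain
\[
\lim_{d\to\infty}\frac1d\log r_d(x)=\tau\big(\log(x-1+\mathbf X_x\mathbf X_x^*)\big).
\]

By Theorem \ref{thm:elliptic}, $\mu_{r_d}$ is a probability measure on $[0,1]$. The function $\frac1d\log r_d(x)$ differs from $\int\log(x-y)\,d\mu_{r_d}(y)$ by a quantity independent of $x$. So every subsequential weak limit of $\mu_{r_d}$ makes \eqref{eq:potential} constant. This condition determines the Cauchy transform of the measure on an interval, and hence the measure itself. This proves (1) and (2). The same proof applies along any sequence of degrees tending to infinity.

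\emph{Part (3).}
Commutativity, associativity, and the unit pass to the limit by (2) and Theorem \ref{thm:elliptic}.

For continuity, let $\mu_k\to\mu$ and $\nu_k\to\nu$, and fix a metric for weak convergence. By (2) we can choose polynomials $p_k,q_k$ of a common degree, increasing with $k$, such that the root measures of $p_k$, $q_k$, and $p_k\circledast q_k$ are within $1/k$ of $\mu_k$, $\nu_k$, and $\mu_k\circledast_m\nu_k$. Applying (2) to these sequences gives $\mu_k\circledast_m\nu_k\to\mu\circledast_m\nu$.

\emph{Part (4).}
Let $a,b\in(0,1)$, and put $\alpha=(1-a)(1-b)$ and $\beta=ab$. For $x\in[0,1]$ define
\[
c(x)=\frac{1-x-\alpha-(1-mx)\beta}{2\sqrt{(1-mx)\alpha\beta}} .
\]
We have $c(0)\geq1$, because $\sqrt\alpha+\sqrt\beta\leq1$. We have $c(1)\leq-1$ by the inequality of arithmetic and geometric means. Moreover, $c$ is strictly decreasing. This is clear for $m=0$. For $m>0$, writing $s=\sqrt{1-mx}$, it follows from
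\[
2\sqrt{\alpha\beta}\;c=\Big(\fr1{}{}\Big.\!\!\!\!\!\!\!\Big.\Big)
\]
\[
2\sqrt{\alpha\beta}\;c=\Big(\frac1m-\beta\Big)s-\Big(\frac{1-m}{m}+\alpha\Big)\frac1s .
\]

For $\mu=\delta_a$ and $\nu=\delta_b$, the element $\mathbf{uv}^*$ is a Haar unitary. So $\mathbf X_x\mathbf X_x^*$ has the law of
\[
\alpha+(1-mx)\beta+2\sqrt{(1-mx)\alpha\beta}\,\cos\varphi,
\]
with $\varphi$ uniform on $[0,\pi]$. Pair $\varphi$ with $\pi-\varphi$. The product of the two corresponding values of $x-1+\mathbf X_x\mathbf X_x^*$ is a quadratic polynomial in $x$. Its leading coefficient is $(1-m\beta)^2$, and its roots are $c^{-1}(\pm\cos\varphi)$. By (1), it follows that
\begin{equation}\label{eq:pointmass}
\delta_a\circledast_m\delta_b\ \text{ is the law of }\ c^{-1}(\cos\varphi).
\end{equation}

Now let $a=\sn^2u$ and $b=\sn^2v$. The classical addition formula
\[
\cn(u\pm v)=\cn u\,\cn v\mp\sn u\,\sn v\,\dn(u\pm v)
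\]
says, after squaring, that $c(\sn^2(u\pm v))=\mp1$. This proves (4).

\emph{Part (5).}
Use the coordinate $\xi\in[0,1]$ given by $x=\sn^2(K\xi)$. By (4), whatever the value of $m$, the top of the support of $\delta_\xi\circledast_m\delta_{\xi'}$ is $\xi+\xi'$ whenever $\xi+\xi'\leq1$.

Let $h$ be a homeomorphism which carries $\circledast_m$ to $\circledast_{m'}$, written in these coordinates. It preserves the unit, so $h(0)=0$ and $h$ is increasing. Hence $h(\xi+\xi')=h(\xi)+h(\xi')$ whenever $\xi+\xi'\leq1$ and $h(\xi)+h(\xi')\leq1$. So $h$ is linear near $0$, and this extends in small steps to all of $[0,1]$. Thus $h$ is the identity.

It remains to show that, in the coordinate $\xi$, the measure $\delta_{1/2}\circledast_m\delta_{1/2}$ determines $m$. Put $\kappa=\sqrt{1-m}$. Then $a=b=\sn^2(K/2)=1/(1+\kappa)$, and a direct computation gives
\[
c(x)=1-\tfrac12(1+\kappa)^2x+O(x^2).
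\]
By \eqref{eq:pointmass}, the measure has density $(1+\kappa)K(m)/\pi$ at $\xi=0$. By Landen's transformation,
\[
(1+\kappa)K(m)=2K\left(\Big(\frac{1-\kappa}{1+\kappa}\Big)^2\right),
\]
which is strictly increasing in $m\in[0,1)$. Therefore $m=m'$. \qed

\begin{thebibliography}{99}

\bibitem{AKLM} D. Alekseevsky, A. Kriegl, M. Losik, and P. W. Michor, \emph{Choosing roots of polynomials smoothly}, Israel J. Math. 105 (1998).

\bibitem{AP} O. Arizmendi and D. Perales, \emph{Cumulants for finite free convolution}, J. Combin. Theory Ser. A 155 (2018).

\bibitem{BG} F. Benaych-Georges, \emph{Rectangular random matrices, related convolution}, Probab. Theory Related Fields 144 (2009).

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{P\'olya--Schur master theorems for circular domains and their boundaries}, Ann. of Math. 170 (2009).

\bibitem{Buchstaber} V. M. Buchstaber, \emph{$n$-valued groups: theory and applications}, Mosc. Math. J. 6 (2006).

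\bibitem{Campbell} A. Campbell, \emph{Free infinite divisibility, fractional convolution powers, and Appell polynomials}, arXiv preprint (December 2024).

\bibitem{CJ} A. Campbell and J. Jalowy, \emph{P\'olya--Schur problems and free probability}, arXiv:2605.31356.

\bibitem{CS} W. C. Connett and A. L. Schwartz, \emph{Product formulas, hypergroups, and the Jacobi polynomials}, Bull. Amer. Math. Soc. 22 (1990).

\bibitem{GM} A. Gribinski and A. W. Marcus, \emph{A rectangular additive convolution for polynomials}, Comb. Theory 2 (2022).

\bibitem{KO} M. Kontsevich and A. Odesskii, \emph{Multiplication kernels}, Lett. Math. Phys. 111 (2021).

\bibitem{LS} E. H. Lieb and A. D. Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. 80 (1981).

\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields 182 (2022).

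\bibitem{MMP} A. Mart\'inez-Finkelshtein, R. Morales, and D. Perales, \emph{Multiplicative and additive finite free convolutions for $q$-polynomials}, arXiv:2606.15003.

\bibitem{MM} E. S. Meckes and M. W. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. 18 (2013).

\bibitem{MS} J. A. Mingo and R. Speicher, \emph{Free probability and random matrices}, Fields Institute Monographs 35, Springer, 2017.

\bibitem{Muraki} N. Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003).

\bibitem{Purbhoo} K. Purbhoo, \emph{Total nonnegativity and stable polynomials}, Canad. Math. Bull. 61 (2018).

\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, 2002.

\bibitem{RR} H. Remling and M. R\"osler, \emph{Convolution algebras for Heckman--Opdam polynomials derived from compact Grassmannians}, J. Approx. Theory 197 (2015).

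\bibitem{Turbiner} A. V. Turbiner, \emph{Quasi-exactly-solvable problems and $sl(2)$ algebra}, Comm. Math. Phys. 118 (1988).

\bibitem{Volkmer} H. Volkmer, \emph{Integral representations for products of Lam\'e functions by use of fundamental solutions}, SIAM J. Math. Anal. 15 (1984).

\bibitem{Rect} \emph{The generalized finite free rectangular convolution preserves polynomials with all nonnegative roots}, preprint, arXiv:2612.08452.

\end{thebibliography}

\end{document}
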